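\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\BMOA}{\operatorname{BMOA}}
\newcommand{\simp}{\mathrm{simp}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
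\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The spectral map for Hankel operators]{A short proof of the inverse
spectral theorem for non-compact Hankel operators with simple spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'erard, Pushnitski and Treil proved that the spectral map for bounded Hankel
operators with simple spectrum is injective but not surjective, and they
described its range in terms of a contraction and, under additional hypotheses,
in terms of a unitary operator. We give a short proof of these results, based on
the spectral theorem and on Fatou's theorem for Poisson integrals. No dilations,
functional models or Clark theory are needed. The proof gives a criterion in
terms of the unitary operator which holds for all spectral data. An explicit
example with pure point spectrum shows that surjectivity also fails for real
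data. A variant of this example answers a question of the same authors in the
negative.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s1}

\subsection{Overview}
The moduli of Hankel operators were classified up to unitary equivalence by
Treil \cite{Tr}, and the self-adjoint Hankel operators by Megretskii, Peller and
Treil \cite{MPT}. In neither problem does the spectral information determine the
operator. G\'erard and Grellier \cite{GG}, in their work on the cubic Szeg\H{o}
equation, found that uniqueness is restored if a Hankel operator is considered
together with its product with the shift. For compact operators they obtained a
bijection between symbols and spectral data. The bounded case with both
operators non-negative was settled by G\'erard and Pushnitski \cite{GP}.

G\'erard, Pushnitski and Treil \cite{GPT} extended the spectral map to bounded
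Hankel operators with simple spectrum and proved that it is injective but not
surjective. They showed that a datum belongs to the range if and only if the
powers of a certain contraction $T$ tend to zero strongly. Under additional
hypotheses, they showed that this happens if and only if a certain unitary
operator $W$ has purely singular spectrum. Their counterexamples come from this
last criterion.

The difficult step is the passage from $T$ to $W$. In \cite{GPT} it uses unitary
dilations, the Sz.-Nagy--Foia\c{s} model, Clark theory, the trace class theorems
of Kato--Rosenblum, Krein and Ismagilov, and a series of trace norm estimates.
The counterexample with real data uses, in addition, a result of scattering
theory on products of spectral projections.

Here we compare the orbits of $T$ and $W$ directly. The two operators satisfy
\[
MW-TM=KW,
\]
where $M$ is the modulus of the model Hankel operator and $K\ge0$ is trace class
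for every datum. Moreover, $K^{1/2}$ is square summable along the orbits of
$T^*$. One direction of the criterion, which already gives the failure of
surjectivity, then follows from the Cauchy--Schwarz inequality. The other
direction follows from Fatou's theorem.

\subsection{The structure of the paper}
The rest of this section defines the spectral map and states the uniqueness
theorem. Section~\ref{s2} states the results on its range and compares them with
earlier work. Section~\ref{s3} contains the algebraic part of the proof.
Section~\ref{s4} contains two lemmas, which are applied in Section~\ref{s5} to
complete the proof. Real data are treated in Section~\ref{s6}.

\subsection{Notation}
Hilbert spaces are separable, and inner products are linear in the first
argument. We write $\bS_1$ and $\bS_2$ for the trace class and the
Hilbert--Schmidt class, and $\norm{\cdot}_2$ for the norm in $\bS_2$. The
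absolutely continuous (a.c.) subspace of a unitary operator $V$ is $X_\ac(V)$.
A contraction is \emph{asymptotically stable} if its powers tend to zero
strongly. The normalised Lebesgue measure on the unit circle $\bbT$ is $m$, the
shift on the Hardy space $H^2(\bbT)$ is $S$, and $z^0\in H^2(\bbT)$ is the
constant function $1$.

\subsection{Hankel operators}
A bounded anti-linear operator $A$ is \emph{symmetric} if
$\jap{Af,g}=\jap{Ag,f}$ for all $f,g$. In this case $A^2\ge0$,
$\Ker A=(\Ran A)^\perp$, and $A$ commutes with all real bounded Borel functions
of $A^2$. We put $\abs{A}=(A^2)^{1/2}$.

An anti-linear \emph{Hankel operator} is a bounded anti-linear operator $H$ on
$H^2(\bbT)$ with $HS=S^*H$. It is symmetric and is determined by its symbol
$u=Hz^0$; we write $H=H_u$. The symbols form the space $\BMOA$, see
\cite{Peller}. The operator $\wt H_u=H_uS=S^*H_u$ is also a Hankel operator, and
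$SS^*=I-\jap{\cdot,z^0}z^0$ gives
\begin{equation}\label{rankone}
\wt H_u^2=H_u^2-\jap{\cdot,u}u .
\end{equation}
The closure $\calR_u$ of $\Ran H_u$ is invariant under $H_u$, $\wt H_u$ and
$S^*$. We write $u\in\BMOA_\simp$ if the restrictions of both $H_u^2$ and
$\wt H_u^2$ to $\calR_u$ have simple spectrum.

We shall use two elementary facts. A bounded operator which commutes with a
self-adjoint operator with simple spectrum is a function of it. Adding a real
multiple of $\jap{\cdot,v}v$ to a bounded self-adjoint operator does not change
the cyclic subspace generated by $v$.

\subsection{Spectral data and uniqueness}
Let $\rho$ be a finite Borel measure on $(0,\infty)$ with bounded support such
that
\begin{equation}\label{normal}
\int s^{-2}\,d\rho(s)\le1 .
\end{equation}
In $L^2(\rho)$, let $M$ be multiplication by $s$, let $J$ be complex
conjugation, and let $\1$ be the constant function $1$. Condition \eqref{normal}
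says exactly that $\abs{\jap{f,\1}}\le\norm{Mf}$ for all $f$. So we can define
\[
\wt M=\bigl(M^2-\jap{\cdot,\1}\1\bigr)^{1/2}.
\]
Both $M$ and $\wt M$ commute with $J$ and have $\1$ as a cyclic vector. Let
$\wt\rho$ be the spectral measure of $\wt M$ and $\1$.

An \emph{abstract spectral datum} is a triple $(\rho,\Psi,\wt\Psi)$, where
$\rho$ is as above and $\Psi$, $\wt\Psi$ are unimodular Borel functions on
$(0,\infty)$, taken modulo null sets of $\rho$ and $\wt\rho$ respectively. We
give $\wt\Psi(0)$ any unimodular value; all statements below hold for every
choice. With a datum we associate the operators
\[
B=\Psi(M),\qquad A=\wt\Psi(\wt M),\qquad
\calH=B^*MJ,\qquad \wt\calH=A\wt MJ .
\]
Here $A$ and $B$ are unitary, while $\calH$ and $\wt\calH$ are anti-linear and
symmetric, with squares $M^2$ and $\wt M^2$. Since $\calH$ is injective with
dense range and $\norm{\wt\calH f}\le\norm{\calH f}$, there is a unique linear
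contraction $T$ with $T\calH=\wt\calH$. Explicitly, $T=A\wt MM^{-1}B$ on
$\Ran M$; this operator is called $\Sigma^*$ in \cite{GPT}. Finally, put
$q(s)=\overline{\Psi(s)}/s$, so that $\calH q=\1$.

\begin{theorem}[Uniqueness]\label{t.unique}
Let $u\in\BMOA_\simp$, and let $\rho$ be the spectral measure of $\abs{H_u}$ and
$u$. Then $Uf=f(\abs{H_u})u$ is an isometry of $L^2(\rho)$ onto $\calR_u$, and
there is a unique abstract spectral datum $\Lambda(u)=(\rho,\Psi,\wt\Psi)$ such
that
\begin{equation}\label{model}
H_u=U\calH U^*,\qquad \wt H_u=U\wt\calH U^* .
\end{equation}
The spectral map $u\mapsto\Lambda(u)$ is injective, and
\begin{equation}\label{formula}
u(z)=\sum_{k\ge0}\jap{T^k\1,q}z^k .
\end{equation}
\end{theorem}

\section{The range of the spectral map}\label{s2}

\subsection{Main results}
Call an abstract spectral datum \emph{realisable} if it equals $\Lambda(u)$ for
some $u\in\BMOA_\simp$. Put
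\[
W=AB=\wt\Psi(\wt M)\Psi(M).
\]

\begin{theorem}\label{t.main}
For every abstract spectral datum the following are equivalent:
\begin{enumerate}
\item the datum is realisable;
\item $T$ is asymptotically stable;
\item $\norm{MW^ng}\to0$ as $n\to\infty$ for every $g\in X_\ac(W)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c.nonsurj}
The spectral map is not surjective. For example, if $\rho\ne0$ is absolutely
continuous and supported in $[a,b]$ with $a>0$, then $(\rho,e^{is},1)$ is not
realisable.
\end{corollary}

Indeed, in this example $W=e^{iM}$ is purely a.c.\ and
$\norm{MW^ng}\ge a\norm{g}$. On the other hand, (iii) clearly holds if $W=I$. It
also holds if $M$ is compact, since $W^ng\to0$ weakly for $g\in X_\ac(W)$. This
recovers the existence theorems of \cite{GP} and \cite{GG} for these data.

\begin{theorem}\label{t.sing}
If $W$ has purely singular spectrum, then the datum is realisable. The converse
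is true under either of the following hypotheses:
\begin{itemize}
\item[(a)] the limits $\Psi(0_+)$ and $\wt\Psi(0_+)$ exist;
\item[(b)] $I-\wt MM^{-1}$ extends to a trace class operator.
\end{itemize}
\end{theorem}

\subsection{Real data}
Call a datum \emph{real} if $\Psi$ and $\wt\Psi$ take only the values $\pm1$.
This is the class of data relevant to self-adjoint Hankel matrices, see
\cite[Theorem~1.6]{GPT}.

\begin{theorem}\label{t.real}\leavevmode
\begin{enumerate}
\item There is a real datum, with $\rho$ pure point, which is not realisable.
\item There is a realisable real datum for which $X_\ac(W)\ne\{0\}$.
\end{enumerate}
\end{theorem}

It is asked in \cite[Section~8.4]{GPT} whether, for general data, (ii) of
Theorem~\ref{t.main} is equivalent to the singularity of the spectrum of $W$.
By Theorems~\ref{t.sing} and \ref{t.real}(ii), singularity is always sufficient
but is not necessary.

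\subsection{Relation to earlier work}
We use the numbering of the arXiv version of \cite{GPT}, and none of its results
is used in our proofs. Theorem~\ref{t.unique}, the equivalence
(i)$\Leftrightarrow$(ii) of Theorem~\ref{t.main} and Corollary~\ref{c.nonsurj}
are Theorems 1.1, 1.4, 2.1, 2.2 and Corollary 8.8 there. Theorem~\ref{t.sing}
contains Theorems 8.1 and 8.5 there; the latter assumes H\"older continuity at
$0$ in place of (a). The criterion in terms of $\Re T$ (Theorem 7.2 there) is
Proposition~\ref{p.re} below. Theorem~\ref{t.real}(i) takes the place of Theorem
9.1 there, with a different example. To our knowledge, condition (iii) and the
two examples of Theorem~\ref{t.real} are new. We do not discuss the applications
to the Szeg\H{o} equation.

Several ingredients are borrowed. The reduction to asymptotic stability in
Section~\ref{s3} is the known one: it goes back to \cite{MPT}, and we follow
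\cite{LT1,LT2,GPT}. The cyclicity argument there adapts a lemma which serves
another purpose in \cite[Section~10.4]{GPT}. The inequality $TMT^*\le M$ and the
injectivity of $M-\wt M$ appear, in the language of the contraction
$\wt M^{1/2}M^{-1/2}$, in \cite{MPT}, \cite{LT1} and \cite[Section~6]{GPT}.
Lemma~\ref{l.K} keeps the remainder in this inequality and shows that it is
trace class. For this we use the standard solution of a Lyapunov equation;
compare \cite{PT}. The proof of (ii)$\Rightarrow$(iii) is a version of Cook's
method with Rosenblum's estimate \cite[Section~XI.3]{RS}. The stability of trace
class perturbations of unitary operators was studied by Treil and Liaw \cite{TL}
through characteristic functions; Lemma~\ref{l.orbit} is an elementary, weighted
substitute for that theory. Invariance under a discrete group of dilations,
which underlies Section~\ref{s6}, was used to produce band spectra of Hankel
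operators by Pushnitski and Sobolev \cite{PS}.

\section{Uniqueness and reduction to asymptotic stability}\label{s3}

\subsection{Proof of Theorem~\ref{t.unique}}
By \eqref{rankone}, $u$ generates the same cyclic subspace for $H_u^2$ and for
$\wt H_u^2$. Let $Z$ be its orthogonal complement in $\calR_u$. As operators on
$\calR_u$, both $H_u^2$ and $\wt H_u^2$ have simple spectrum and commute with the
projection onto $Z$. So this projection is a real function of each of them, and
it commutes with $H_u$ and $\wt H_u$. In particular, $H_uZ$ is a dense subset of
$Z$. For $f\in Z$ we have
\[
S^*H_uf=\wt H_uf\in Z,\qquad \jap{H_uf,z^0}=\jap{u,f}=0 .
\]
Thus $Z$ is $S^*$-invariant and orthogonal to $z^0$, whence $Z=\{0\}$.

By the spectral theorem, $U$ is an isometry onto $\calR_u$, with $U\1=u$ and
$\abs{H_u}U=UM$. Since $H_u$ is injective on $\calR_u$, we have
$\rho(\{0\})=0$. Identity \eqref{rankone} gives \eqref{normal} and
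$\abs{\wt H_u}U=U\wt M$. The linear operator $U^*H_uUJ$ commutes with $M$, so it
equals $\varphi(M)$ for some $\varphi$. Since $\norm{\varphi(M)f}=\norm{Mf}$ for
all $f$, we have $\varphi(s)=s\overline{\Psi(s)}$ with a unique unimodular
$\Psi$. In the same way $U^*\wt H_uUJ=\wt\Psi(\wt M)\wt M$, with $\wt\Psi$ unique
on $(0,\infty)$. Both $H_u$ and $\wt H_u$ vanish on $\calR_u^\perp$, so
\eqref{model} follows.

Now $S^*U\calH=U\wt\calH=UT\calH$ and $\calH U^*z^0=U^*u=\calH q$. Hence
\begin{equation}\label{intertwine}
S^*U=UT,\qquad U^*z^0=q .
\end{equation}
Therefore the $k$th Taylor coefficient of $u$ is
$\jap{S^{*k}U\1,z^0}=\jap{T^k\1,q}$. This proves \eqref{formula}, and with it
injectivity. \qed

\subsection{Proof of Theorem~\ref{t.main}, (i)$\Leftrightarrow$(ii)}
If the datum is realisable, then $T$ is asymptotically stable by
\eqref{intertwine}, because $S^*$ is.

For the converse we note two identities, valid for every datum:
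\begin{equation}\label{algebra}
T\calH=\wt\calH=\calH T^*,\qquad
\norm{f}^2-\norm{Tf}^2=\abs{\jap{f,q}}^2 .
\end{equation}
The first follows from symmetry:
$\jap{\calH T^*f,g}=\jap{\calH g,T^*f}=\jap{\wt\calH g,f}=\jap{\wt\calH f,g}$.
It suffices to check the second for $f=\calH g$, when both sides equal
$\abs{\jap{g,\1}}^2$.

Let $T$ be asymptotically stable. Summing the second identity along an orbit of
$T$, we see that
\[
Uf=\sum_{k\ge0}\jap{T^kf,q}z^k
\]
defines an isometry $L^2(\rho)\to H^2(\bbT)$. It satisfies \eqref{intertwine}.
For $H=U\calH U^*$ we obtain
\[
HS=U\calH T^*U^*=U\wt\calH U^*=UT\calH U^*=S^*H .
\]
So $H=H_u$ with $u=U\calH q=U\1$, the relations \eqref{model} hold, and
$\calR_u=\Ran U$. As $M^2$ and $\wt M^2$ have simple spectrum,
$u\in\BMOA_\simp$. Finally, $\abs{H_u}U=UM$, so $\rho$ is the spectral measure of
$\abs{H_u}$ and $u$, and $f(\abs{H_u})u=Uf$. Thus $\Lambda(u)$ is the given
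datum. \qed

\section{Two lemmas}\label{s4}

\subsection{The difference of the moduli}
Fix an abstract spectral datum and put $K=M-\wt M$. The definition of $T$ reads
$TB^*M=A\wt M$. Multiplying by $B$ on the right, we get
\begin{equation}\label{key}
TM=\wt MW=MW-KW .
\end{equation}

\begin{lemma}\label{l.K}
The operator $K$ is non-negative, injective and trace class. For
$D=K^{1/2}$ and all $f\in L^2(\rho)$,
\begin{equation}\label{smooth}
\sum_{n\ge0}\norm{DT^{*n}f}^2\le\jap{Mf,f}.
\end{equation}
\end{lemma}

\begin{proof}
Let $N=M+\wt M$. Then
\begin{equation}\label{lyap}
NK+KN=2(M^2-\wt M^2)=2\jap{\cdot,\1}\1 .
\end{equation}
So the derivative of $\jap{Ke^{-tN}f,e^{-tN}f}$ is
$-2\abs{\jap{f,e^{-tN}\1}}^2$. Since $N\ge M$ is injective, $e^{-tN}\to0$
strongly as $t\to\infty$, and therefore
\[
\jap{Kf,f}=2\int_0^\infty\abs{\jap{f,e^{-tN}\1}}^2\,dt .
\]
Hence $K\ge0$. Summing over an orthonormal basis and using $N\ge M$ again, we get
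\[
\Tr K=2\int_0^\infty\norm{e^{-tN}\1}^2dt
=\lim_{\eps\downarrow0}\jap{(N+\eps)^{-1}\1,\1}
\le\int s^{-1}\,d\rho(s)<\infty .
\]
If $Kf=0$, the integral formula gives $f\perp\1$. Then $KNf=0$ by \eqref{lyap},
and $Nf=2Mf$. So $\Ker K$ is an $M$-invariant subspace orthogonal to the cyclic
vector $\1$, and it is trivial.

Let $g=T^*f$. By \eqref{key}, $Mg=B^*\wt MA^*f$. The Cauchy--Schwarz inequality
for the form of $\wt M$, together with $\wt M\le M$, gives
\[
\jap{Mg,g}=\jap{\wt MA^*f,Bg}\le\jap{\wt Mf,f}^{1/2}\jap{Mg,g}^{1/2};
\]
here we used that $A$ commutes with $\wt M$ and $B$ with $M$. Thus
\[
\jap{MT^*f,T^*f}\le\jap{\wt Mf,f}=\jap{Mf,f}-\norm{Df}^2 .
\]
Summing along the orbit of $f$ under $T^*$ yields \eqref{smooth}.
\end{proof}

\subsection{Bessel sequences}
A sequence $(x_n)_{n\ge0}$ in a Hilbert space is \emph{Bessel}, with bound $C$,
if $\sum_n\abs{\jap{x_n,g}}^2\le C\norm{g}^2$ for all $g$. By duality this is
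equivalent to
\begin{equation}\label{synth}
\Bigl\lVert\sum_n c_nx_n\Bigr\rVert^2\le C\sum_n\abs{c_n}^2,
\qquad (c_n)\in\ell^2 .
\end{equation}
Expanding $Gx_n$ in an orthonormal basis, we see that such a sequence satisfies
\begin{equation}\label{HS}
\sum_n\norm{Gx_n}^2\le C\norm{G}_2^2,\qquad G\in\bS_2 .
\end{equation}
There are two sources of Bessel sequences below. First, let $V$ be unitary. By
\eqref{synth}, the orbit $(V^ng)$ is Bessel if and only if the spectral measure
of $g$ has a bounded density with respect to $m$. Such vectors $g$ are dense in
$X_\ac(V)$. Second, \eqref{smooth} and the inequality
$\abs{\jap{T^nKh,g}}\le\norm{Dh}\norm{DT^{*n}g}$ show that
\begin{equation}\label{Tbessel}
(T^nKh)_{n\ge0}\ \text{ is Bessel for every $h$.}
\end{equation}
The vectors $Kh$ are dense, because $K$ is self-adjoint and injective.

\subsection{Perturbed orbits}
We recall Fatou's theorem \cite[Chapter~11]{Rudin}: the Poisson integral of a
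finite singular measure on $\bbT$ has radial limit zero $m$-almost everywhere.

\begin{lemma}\label{l.orbit}
Let $R$ be a contraction and $Y$ a bounded operator on $X=X_0\oplus X_1$, where
$X_0$ and $X_1$ reduce $R$. Suppose that $YR^n\to0$ strongly on $X_0$, and that
$R|_{X_1}$ is unitary with purely singular spectrum. Let $(x_n)$ be a Bessel
sequence such that
\begin{equation}\label{rec}
x_{n+1}=Rx_n+Ge_n,\qquad G\in\bS_2,\qquad \sum_n\norm{e_n}^2<\infty .
\end{equation}
Then $\liminf_n\norm{Yx_n}=0$.
\end{lemma}

Either summand may be trivial. Note that \eqref{rec} holds whenever
$x_{n+1}-Rx_n=Ly_n$ with $L\in\bS_1$ and $(y_n)$ Bessel: factor $L$ into two
Hilbert--Schmidt operators and use \eqref{HS}.

\begin{proof}
Define a Hilbert--Schmidt operator $Q:\bbC\oplus X\to X$ by $Q(c,e)=cx_0+Ge$,
and put $E(z)=(1,\sum_ne_nz^{n+1})$. By \eqref{rec},
\[
F(z):=\sum_nx_nz^n=(I-zR)^{-1}QE(z),\qquad\abs{z}<1 .
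\]
For $z=r\zeta$, with $0<r<1$ and $\zeta\in\bbT$, set
\[
h_r(\zeta)=(1-r^2)\norm{YF(z)}^2,\qquad
a_r(\zeta)=(1-r^2)\norm{Y(I-zR)^{-1}Q}_2^2 .
\]
Then $h_r(\zeta)\le a_r(\zeta)\norm{E(z)}^2$. Also $h_r\le C\norm{Y}^2$, by
\eqref{synth}.

We claim that $a_r\to0$ in measure as $r\to1$. Writing $Q$ as the sum of its two
components, we may assume that $\Ran Q$ lies in $X_0$ or in $X_1$. In the first
case $\norm{YR^nQ}_2\to0$ by dominated convergence, and so
\[
\int a_r\,dm=(1-r^2)\sum_nr^{2n}\norm{YR^nQ}_2^2\to0 .
\]
In the second case let $\nu$ be the sum of the spectral measures of the vectors
$Q\varphi_j$, where $(\varphi_j)$ is an orthonormal basis. This measure is finite
and singular, so by Fatou's theorem
\[
a_r(\zeta)\le\norm{Y}^2\int\frac{1-r^2}{\abs{1-r\zeta\xi}^2}\,d\nu(\xi)\to0
\quad\text{for a.e. }\zeta .
\]
This proves the claim. For every $\eps>0$ we now have
\[
(1-r^2)\sum_nr^{2n}\norm{Yx_n}^2=\int h_r\,dm
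\le C\norm{Y}^2\,m\{a_r>\eps\}+\eps\Bigl(1+\sum_n\norm{e_n}^2\Bigr).
\]
So the Abel means of $\norm{Yx_n}^2$ tend to zero, and the lemma follows.
\end{proof}

\section{Asymptotic stability and the spectrum of $W$}\label{s5}

\subsection{Proof of Theorem~\ref{t.main}, (ii)$\Rightarrow$(iii)}
It suffices to consider $g$ such that $(W^ng)$ is Bessel. Iterating \eqref{key},
we find
\[
MW^ng=T^nMg+\sum_{k=1}^nT^{n-k}KW^kg .
\]
The first term tends to zero. By \eqref{smooth}, the inner product of the second
term with a unit vector $f$ has modulus at most
\[
\sum_{k=1}^n\norm{DW^kg}\,\norm{DT^{*(n-k)}f}
\le\norm{M}^{1/2}\Bigl(\sum_{k\ge1}\norm{DW^kg}^2\Bigr)^{1/2}.
\]
Applying this to $W^jg$ in place of $g$, we get, for every $j\ge0$,
\[
\limsup_{n\to\infty}\norm{MW^ng}^2\le\norm{M}\sum_{k>j}\norm{DW^kg}^2 .
\]
The series converges by \eqref{HS}, since $D\in\bS_2$. Let $j\to\infty$. \qed

\subsection{Proof of Theorem~\ref{t.main}, (iii)$\Rightarrow$(ii)}
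Since $\Ran K$ is dense, it suffices to show that $x_n=T^nKh$ tends to zero for
every $h$. This sequence is Bessel by \eqref{Tbessel}. By \eqref{algebra},
\[
\Ran\wt M=\Ran\wt\calH\subset\Ran\calH=\Ran M,
\]
so $Kh=\calH f$ for some $f$. Put $y_n=T^{*n}f$. Then $x_n=\calH y_n$, again by
\eqref{algebra}, and
\[
x_{n+1}=\wt\calH y_n=A(M-K)Jy_n=Wx_n-AD\,(DJy_n).
\]
Here $AD\in\bS_2$. Since $J$ commutes with $D$, the sum $\sum_n\norm{DJy_n}^2$ is
finite by \eqref{smooth}. Lemma~\ref{l.orbit}, with $R=W$, $Y=M$ and
$X_0=X_\ac(W)$, gives $\liminf\norm{Mx_n}=0$. By the symmetry of $\calH$,
\[
\norm{x_n}^2=\jap{\calH y_n,x_n}=\jap{\calH x_n,y_n}\le\norm{Mx_n}\norm{f}.
\]
As $\norm{x_n}$ is non-increasing, $x_n\to0$. This completes the proof of
Theorem~\ref{t.main}. \qed

\subsection{Proof of Theorem~\ref{t.sing}}
If $W$ has purely singular spectrum, then condition (iii) of
Theorem~\ref{t.main} is vacuous, and the datum is realisable.

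Suppose that the datum is realisable and (a) holds. Put $\alpha=\wt\Psi(0_+)$ and
$\beta=\Psi(0_+)$. Let $g\in X_\ac(W)$ and $g_n=W^ng$. Then $Mg_n\to0$, and hence
$\wt Mg_n\to0$. For each $\eps>0$ there is $C_\eps$ such that
$\abs{\Psi(s)-\beta}\le\eps+C_\eps s$ for all $s>0$. Therefore
$(B-\beta)g_n\to0$. Likewise $(A-\alpha)g_n\to0$; the value $\wt\Psi(0)$ does not
matter, since $\dim\Ker\wt M\le1$ and $g_n\to0$ weakly. Thus
\[
\norm{(W-\alpha\beta)g}=\norm{A(B-\beta)g_n+\beta(A-\alpha)g_n}\to0 .
\]
Since $W$ has no eigenvectors in $X_\ac(W)$, we get $g=0$.

Under (b) we have $T-W\in\bS_1$, and it remains to apply the next lemma with
$V=W$. \qed

\begin{lemma}\label{l.trace}
Let $V$ be unitary and $T-V\in\bS_1$. Then $T$ is asymptotically stable if and
only if $V$ has purely singular spectrum.
\end{lemma}

\begin{proof}
Use Lemma~\ref{l.orbit} with $Y=I$. If $T$ is asymptotically stable and $(V^ng)$
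is Bessel, take $R=T$ and $x_n=V^ng$. We get $g=0$, so $X_\ac(V)=\{0\}$. If $V$
has purely singular spectrum, take $R=V$ and $x_n=T^nKh$. We get $T^nKh\to0$ for
all $h$.
\end{proof}

\subsection{The criterion in terms of $\Re T$}
For completeness we derive the remaining criterion of \cite{GPT}. It is not used
elsewhere in the paper. Only here do we need the Wold decomposition of an
isometry and the Kato--Rosenblum theorem \cite[Section~XI.3]{RS}, which says that
self-adjoint operators with trace class difference have unitarily equivalent
a.c.\ parts.

\begin{proposition}\label{p.re}
If $\int s^{-2}d\rho=1$ and $\int s^{-4}d\rho=\infty$, then $T$ is asymptotically
stable if and only if the a.c.\ spectrum of $\Re T$ is $[-1,1]$ with multiplicity
one. In all other cases, $T$ is asymptotically stable if and only if $\Re T$ has
purely singular spectrum.
\end{proposition}

\begin{proof}
By \eqref{algebra}, $T^*T=I-\jap{\cdot,q}q$ and $\Ker T^*=\Ker\wt M$. So $\Ker T$
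is one-dimensional if $\norm{q}^2=\int s^{-2}d\rho=1$, and trivial otherwise.
Solving the equation $s^2f(s)=\jap{f,\1}$, we see that $\Ker\wt M$ is
one-dimensional if $\norm{q}=1$ and $\int s^{-4}d\rho<\infty$, and trivial
otherwise.

In the first case of the proposition, $T^*$ is therefore an isometry whose range
has codimension one. By the Wold decomposition, $T$ is unitarily equivalent to
$S^*\oplus V$ with $V$ unitary. By \eqref{Tbessel}, $V$ has a dense set of
vectors with Bessel orbits, so it is purely a.c. The operator $\Re S^*$ has
simple a.c.\ spectrum $[-1,1]$. Thus both conditions say that the summand $V$ is
absent.

In the other cases $\dim\Ker T=\dim\Ker T^*$, so $T=V\abs{T}$ with $V$ unitary,
and $T-V$ has rank at most one. The spectrum of $V$ is purely singular if and
only if that of $\Re V$ is. Now apply Lemma~\ref{l.trace} and the
Kato--Rosenblum theorem.
\end{proof}

\section{The self-adjoint case}\label{s6}

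\subsection{A translation invariant pair of eigenbases}
We construct $\rho$ so that the eigenbases of $M$ and $\wt M$ are related by a
convolution on $\bbZ$. For real $\lambda\ne0$ which is not an integer power of
$8$, define a number $F(\lambda)$ and a vector $f_\lambda\in\ell^2(\bbZ)$ by
\[
F(\lambda)=\sum_{j\in\bbZ}\frac{4^j}{8^j-\lambda},\qquad
f_\lambda(j)=\frac{2^j}{8^j-\lambda}.
\]
Then $F(8\lambda)=F(\lambda)/2$, and for $\lambda\ne\lambda'$
\begin{equation}\label{gram}
\jap{f_\lambda,f_{\lambda'}}=\frac{F(\lambda)-F(\lambda')}{\lambda-\lambda'} .
\end{equation}
On the interval $(1,8)$ the function $F$ increases from $-\infty$ to $+\infty$;
let $\mu$ be its zero there. All the points $\mu_k=8^k\mu$, $k\in\bbZ$, are zeros
of $F$, so the vectors $f_{\mu_k}$ are orthogonal. Moreover,
$f_{\mu_k}(j)=4^{-k}f_\mu(j-k)$.

Identify $\ell^2(\bbZ)$ with $L^2(\bbT)$ by Fourier series, and let $C$ be
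multiplication by
\[
\phi(z)=\norm{f_\mu}^{-1}\sum_{j\in\bbZ}f_\mu(j)z^j .
\]
The coefficients decay exponentially, so $\phi$ is analytic near $\bbT$. The
operator $C$ maps the standard basis to the orthonormal system
$f_{\mu_k}/\norm{f_{\mu_k}}$. Hence $\abs{\phi}=1$ on $\bbT$. In particular $C$
is unitary, and this system is a basis.

Let $L$ be the diagonal operator with entries $(1+8^j)^{-1}$, and let
$p=f_{-1}/\sqrt{F(-1)}$. Partial fractions and \eqref{gram} give
\[
Lf_{\mu_k}=\frac{f_{\mu_k}-f_{-1}}{1+\mu_k},\qquad
\jap{f_{\mu_k},p}p=-\frac{f_{-1}}{1+\mu_k}.
\]
So $f_{\mu_k}$ is an eigenvector of $L-\jap{\cdot,p}p$ with eigenvalue
$(1+\mu_k)^{-1}$. For $a\ge0$ put
\[
s_j^2=a+\frac1{1+8^j},\qquad \wt s_j^{\,2}=a+\frac1{1+\mu_j},\qquad
\rho=\sum_{j\in\bbZ}p(j)^2\delta_{s_j},
\]
with $s_j,\wt s_j>0$. Condition \eqref{normal} holds, since
$\sum_j(1+8^j)p(j)^2=1$. The unitary map $f\mapsto(f(s_j)p(j))_j$ from
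$L^2(\rho)$ to $\ell^2(\bbZ)$ takes $\1$ to $p$ and $M^2$ to $a+L$. It therefore
takes $\wt M$ to the operator with eigenvectors $f_{\mu_k}$ and eigenvalues
$\wt s_k$.

Any sequence of signs $(\sigma_j)$ now defines a real datum, by
$\Psi(s_j)=\wt\Psi(\wt s_j)=\sigma_j$. For this datum $B$ is the diagonal
operator with entries $\sigma_j$, and
\begin{equation}\label{Wex}
W=CBC^*B .
\end{equation}

\subsection{Proof of Theorem~\ref{t.real}(i)}
Take $a=1$ and $\sigma_j=(-1)^j$, and denote the operator \eqref{Wex} by $W_0$.
Since $Bg(z)=g(-z)$, the operator $W_0$ is multiplication by
\[
w(z)=\phi(z)/\phi(-z).
\]
This function is analytic near $\bbT$. It is not constant, because no Fourier
coefficient of $\phi$ vanishes. So it has finitely many critical points on
$\bbT$, and $W_0$ is purely a.c. As $M\ge I$, condition (iii) of
Theorem~\ref{t.main} fails. \qed

\subsection{Proof of Theorem~\ref{t.real}(ii)}
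Take $a=0$, and let $\sigma_j=(-1)^j$ for $j\ge0$ and $\sigma_j=1$ for $j<0$. Let
$\Pi$ be the projection onto the coordinates $j\ge0$. The matrix entries of the
commutator $[\Pi,C]$ are absolutely summable, so $[\Pi,C]\in\bS_1$. By
\eqref{Wex}, it follows that
\begin{equation}\label{modS1}
W-I-\Pi(W_0-I)\in\bS_1,\qquad \Pi W_0-W\Pi\in\bS_1 .
\end{equation}
Since $s_j\to0$ as $j\to+\infty$, the operator $M\Pi$ is compact, and so is
$M(W-I)$. Hence $MW^n(W-I)g\to0$ for $g\in X_\ac(W)$. The vectors $(W-I)g$ are
dense in $X_\ac(W)$, so the datum is realisable by Theorem~\ref{t.main}.

It remains to show that $X_\ac(W)\ne\{0\}$. The conjugation
$\kappa g(z)=\overline{g(-z)}$ commutes with $W_0$, because
$w(-z)=\overline{w(z)}$. Choose $g_0\ne0$ with a Bessel orbit under $W_0$, and
let $g$ be a non-zero one of the two vectors $g_0+\kappa g_0$ and
$i(g_0-\kappa g_0)$. Then $(W_0^ng)$ is a Bessel sequence of vectors fixed by
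$\kappa$. For such vectors the Fourier coefficients with indices $j$ and $-j$
have equal moduli. So the Bessel sequence $x_n=\Pi W_0^ng$ satisfies
\[
\norm{x_n}^2\ge\tfrac12\norm{g}^2,\qquad
x_{n+1}-Wx_n=(\Pi W_0-W\Pi)W_0^ng .
\]
If $W$ had purely singular spectrum, then \eqref{modS1} and Lemma~\ref{l.orbit},
with $R=W$ and $Y=I$, would give $\liminf\norm{x_n}=0$, a contradiction. \qed

\end{document}
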